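\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{examp}{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Avg}{\mathit{Avg}}
\newcommand{\Lim}{\mathit{Lim}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Obj}{\mathit{obj}}
\newcommand{\Next}{\mathit{next}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\LimInfAvg}{\mathit{LimInfAvg}}
\newcommand{\LimSupAvg}{\mathit{LimSupAvg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Heading}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\pagestyle{plain}
\title{The Value of Robust Multidimensional Mean-Payoff Games is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
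\institute{}
\maketitle

\begin{abstract}
Mean-payoff expressions are built from lower and upper long-run averages by $\max$, $\min$, sum and numerical complement. Velner showed that in games on graphs with these objectives, the best value achievable with finite memory is computable. He asked about arbitrary strategies, and later proved that for them the boolean analysis problem is undecidable. We solve the quantitative analysis problem for arbitrary strategies: the value can be computed to any given precision. The result holds for all finite concurrent stochastic games, with no recurrence assumption. It covers every effective Lipschitz function of the set of limit points of the running average, in any combination with $\omega$-regular conditions. For games on graphs we also synthesize $\epsilon$-optimal strategies, and we approximate the value in polynomial time when the dimension and the normalized precision are fixed. As a by-product, in every finite stochastic game the $N$-round values converge for every continuous function of the average weight vector. This extends theorems of Bewley and Kohlberg and of Vieille.
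\end{abstract}

\section{Introduction}
Quantitative synthesis asks for a controller that performs as well as possible against a hostile environment. The usual model is a game of infinite duration on a weighted graph, in which player~1 tries to minimize the value that an objective assigns to the play. Specifications are written by combining simpler ones, so one wants a class of objectives that is \emph{robust}, that is, closed under $\max$, $\min$, sum and numerical complement. The robust class generated by long-run averages is the class of \emph{mean-payoff expressions}~\cite{CDEHR}.

The \emph{boolean analysis} of a game asks whether player~1 can assure a given threshold. The \emph{quantitative analysis} asks for the infimum of the values that he can assure. Velner~\cite{Vel14} studied both when player~1 has finite memory. He proved that the second problem is computable and that the first is inter-reducible with Hilbert's tenth problem over the rationals (a negative solution of which was recently announced~\cite{OpenAI}). He left arbitrary strategies as future work. The restriction matters: in his example with two self-loops of weights $(9,1)$ and $(1,9)$ and the objective $\max(\LimInfAvg_1,\LimInfAvg_2)$, finite memory achieves $5$, while the value is $1$.

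Velner then proved that the boolean analysis is undecidable for arbitrary strategies~\cite{Vel15}. His reduction simulates a counter machine, and the margin by which player~2 wins shrinks as the halting time grows. Hence it does not say whether the value can be approximated.

\Heading{Our contribution.}
We prove that it can, and in a much wider model.
\begin{itemize}
\item There is an algorithm that, given a finite concurrent stochastic game, a mean-payoff expression and a rational $\epsilon>0$, computes the value up to $\epsilon$ (Theorem~\ref{thm:main}). The expression may also contain $\omega$-regular conditions. This is a case of a general theorem on objectives that depend on the limit points of the running average (Theorem~\ref{thm:generic}).
\item For games on graphs we give a second algorithm. It is an efficient polynomial-time approximation scheme in each fixed dimension, and it yields computable $\epsilon$-optimal strategies for both players (Theorem~\ref{thm:graphs}).
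\item In every finite stochastic game and for every continuous $\psi$, the value of the $N$-round game with payoff $\psi(\text{average weight})$ converges as $N\to\infty$ (Corollary~\ref{cor:limit}).
\end{itemize}
The main technical result is Theorem~\ref{thm:block}. It says that, up to a small error in the average weight, all sufficiently long segments of a game are described by one computable semi-algebraic function. The error in \emph{probability} tends to zero polynomially in the length of the segment, so the description can be used infinitely many times along a play.

\Heading{Related work.}
One-player games with mean-payoff expressions were solved in~\cite{CDEHR,Vel12}. For two players with arbitrary strategies, algorithms are known for fragments that are not robust. These include conjunctions of mean-payoff conditions~\cite{VCDHRR}, positive boolean combinations of conditions of a single type~\cite{VR11}, and conjunctions in turn-based stochastic games~\cite{CD16}. In concurrent stochastic games the value can be approximated for a single mean-payoff objective~\cite{CMH} and for parity objectives~\cite{dAM}; see~\cite{AC26} for recent bounds. We know of no earlier algorithm for all mean-payoff expressions, even on graphs.

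Steering an average vector is the subject of Blackwell's approachability theory~\cite{Bla}. In stochastic games it has been studied mainly under recurrence assumptions~\cite{SS,Mil} and, for the expected vector, in some absorbing games~\cite{FLP}. Corollary~\ref{cor:limit} is due to Bewley and Kohlberg~\cite{BK} when $\psi$ is linear, and is essentially Vieille's weak approachability theorem~\cite{Vie} for a repeated matrix game.

We use several ideas from earlier work. The semi-algebraic study of stochastic games comes from~\cite{BK}. The adaptive multiplier in Lemma~\ref{lem:execute} is in the spirit of Mertens and Neyman~\cite{MN}. Lemma~\ref{lem:complete} is a form of the extremal aiming of Krasovskii and Subbotin~\cite{KS}. The test functions in Lemma~\ref{lem:extract} and the doubling of variables in Lemma~\ref{lem:speeds} come from the theory of viscosity solutions~\cite{CL,BS}. The auxiliary game in Section~\ref{sect:generic} is adapted from Martin's proof of Blackwell determinacy~\cite{Mar}, and nested fixed points were combined with Tarski's theorem in~\cite{dAM}.

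\Heading{Structure of the paper.}
Section~\ref{sect:defs} contains the definitions and an overview. Section~\ref{sect:block} analyzes long finite segments of a game. Section~\ref{sect:generic} gives the generic solution for infinite plays, and Section~\ref{sect:mp} treats mean-payoff expressions.

\section{Games with Limit-Set Objectives}\label{sect:defs}
We define the games (Subsection~\ref{sub:games}) and the objectives (Subsection~\ref{sub:obj}), and then outline the solution (Subsection~\ref{sub:overview}).

\subsection{Quantitative stochastic games}\label{sub:games}
We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for a closed ball, and $\Ball$ for the closed unit ball of $\R^k$.

\Heading{Games and plays.}
A \emph{game} $G$ has a finite set of states $S$, an initial state, finite action sets $I$ and $J$, rational transition probabilities $p(u'\mid u,i,j)$, and a weight function $w:S\to\Q^k$. In each round the two players choose $i\in I$ and $j\in J$ simultaneously, and the next state is drawn according to $p$. A \emph{strategy} maps the history of states and actions to a distribution over actions. A \emph{game graph} is the special case in which each state has an owner, who chooses the next state among its successors.

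Weights on edges or transitions can be moved to states by recording the last transition in the state. After scaling we assume $w(S)\subseteq\Ball$. We put $\Avg(s_0\dots s_T)=\frac1T\sum_{t<T}w(s_t)$. For a play $\pi=s_0s_1\dots$, let $\Lim(\pi)$ be the set of limit points of the sequence $\Avg(s_0\dots s_T)$, and let $\Inf(\pi)$ be the set of states that occur infinitely often.

It is convenient to treat time as an extra dimension. We put $\hat w(u)=(1,w(u))$, so $|\hat w(u)|\le2$, and we write $y=(y^0,\bar y)$ for $y\in\R\times\R^k$.

\Heading{Values.}
For a bounded Borel objective $\Obj$, the upper and lower values are $\inf_\sigma\sup_\tau\Ex_{\sigma,\tau}[\Obj]$ and $\sup_\tau\inf_\sigma\Ex_{\sigma,\tau}[\Obj]$, where $\sigma$ and $\tau$ range over all strategies of players~1 and~2. They coincide~\cite{Mar}, and for our objectives this also follows from the proof below. The \emph{quantitative analysis} task is to compute, for a given rational $\epsilon>0$, a rational number within $\epsilon$ of this \emph{value}.

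\Heading{The one-round operator.}
For $b\in\R^S$ and $u\in S$, let $\Psi_u(b)$ be the value of the matrix game with entries $\sum_{u'}p(u'\mid u,i,j)\,b(u')$, in which player~1 minimizes. The map $\Psi:\R^S\to\R^S$ is monotone and commutes with adding a constant, so it is continuous. Player~1 \emph{plays according to $b$} if in each state $u$ he uses an optimal mixed action of this matrix game. Then the expectation of $b$ at the next state is at most $\Psi_u(b)$.

\Heading{Definable sets.}
\emph{Definable} means first-order definable over $\langle\R,<,+,\times\rangle$. This theory is decidable~\cite{Tar}, and $\Psi$ is definable. A bounded function $(0,1)\to\R$ that is definable with real parameters has a limit at $0$. If the limit is $0$, then the function is $O(\theta^\alpha)$ as $\theta\to0$, for some $\alpha>0$~\cite{BCR}.

\subsection{Limit-set objectives}\label{sub:obj}
We consider objectives with the following properties.
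\begin{enumerate}
\item \emph{Limit-determined.} $\Obj(\pi)=F(\Lim(\pi),\Inf(\pi))$, where $F(K,R)\in[0,1]$ is defined for all nonempty compact $K\subseteq\Ball$ and all $R\subseteq S$.
\item \emph{Lipschitz.} $|F(K,R)-F(K',R)|\le L\cdot d_H(K,K')$ for a given rational $L$, where $d_H$ is the Hausdorff distance.
\item \emph{Effective.} For a finite set $K$ of rational points, $F(K,R)$ is rational and can be computed from $K$ and $R$.
\end{enumerate}
No convexity or monotonicity is assumed.

\subsection{Informal overview of the solution}\label{sub:overview}
We cut the play into blocks, each of which is about an $\eta$ fraction of the play so far. A block with average $z$ changes the running average from $x$ to about $(1-\eta)x+\eta z$. This map is a contraction, so errors in $z$ do not accumulate and $x$ can be tracked on a finite grid.

Two difficulties remain. First, the blocks grow without bound, and what a player can achieve in a block might keep changing with its length. Second, errors in probability do accumulate: a risk that is taken in every block, however small, is eventually realized. So we need a finite description of the blocks whose errors in probability are summable.

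In Section~\ref{sect:block} we build such a description from \emph{certificates}. A certificate is a definable witness that a player can control one linear function of the average without losing expected payoff. We show that a bounded number of certificates, used one after another, do as well as optimal play in arbitrarily long blocks. In Section~\ref{sect:generic} we use this to replace $G$ by a parity game with one real variable, which we solve by Tarski's theorem.

\section{Block Games}\label{sect:block}
Fix a game $G$ and a precision $\eta$, where $1/\eta\ge2$ is an integer. Put
\[\kappa=\eta/36,\qquad H=400/\kappa^3,\qquad h=1/H,\qquad \Gamma=(\kappa/k)\Z^k\cap\Ball .\]
Every point of $\Ball$ is within $\kappa$ of the finite set $\Gamma$.

\begin{defn}[Block rule]
An \emph{$n$-block rule} of a player from a state $s_0$ consists of a strategy, a stopping time $T$, and a label $\zeta\in\Gamma$ determined by the history up to $T$, such that on every play
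\[Hn\le T\le(H+1)n\qquad\text{and}\qquad|\zeta-\Avg(s_0\dots s_T)|\le\eta .\]
\end{defn}
In this section we determine, for all $f\in[0,1]^{\Gamma\times S}$ at once, what each player can assure for $\Ex f(\zeta,s_T)$ by a block rule of his own.

\subsection{Certificates}
For $D\subseteq S$ and $\theta>0$ consider the closed set
\[\Sigma_D(\theta)=\{(b,g)\in\R^S\times\R^S\mid \Psi_u(b)+\theta g(u)\le b(u)\text{ for all }u\notin D\}.\]
\begin{defn}[Certificate]
A pair $(a,g)\in\R^S\times\R^S$ is a \emph{$D$-certificate} if $\liminf_{\theta\to0^+}\dist((a,g),\Sigma_D(\theta))=0$.
\end{defn}
The set of $D$-certificates is closed and definable, and every pair is an $S$-certificate. Intuitively, until $D$ is reached player~1 can keep the average of $g$ non-positive without increasing the expectation of $a$.

\begin{examp}
Suppose that in a game graph player~1 has a memoryless strategy under which every cycle has non-positive $g$-weight. Let $b(u)$ be the largest $g$-weight of a finite path from $u$ that is consistent with this strategy, not counting the last vertex. Then $(\theta b,g)\in\Sigma_\emptyset(\theta)$ for all $\theta$, so $(0,g)$ is a $\emptyset$-certificate.
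\end{examp}

A certificate is witnessed along some sequence $\theta\to0$. The next lemma shows that it is then witnessed at all small scales.

\begin{lem}\label{lem:scales}
If $(a,g)$ is a $D$-certificate, then $\dist((a,g),\Sigma_D(\theta))\to0$ as $\theta\to0$. Moreover, there are $C_0,\alpha,\theta_0>0$ such that this distance is at most $C_0\theta^\alpha$ for all $D$, all $\theta\le\theta_0$ and all $D$-certificates in $[0,1]^S\times[-3,3]^S$.
\end{lem}
\begin{proof}
Let $\delta_\theta(a,g)=\min(1,\dist((a,g),\Sigma_D(\theta)))$. For a fixed certificate this function of $\theta$ is bounded and definable with parameters. So it has a limit at $0$, which must be $0$. Each $\delta_\theta$ is $1$-Lipschitz, so the convergence is uniform on the compact set of $D$-certificates in $[0,1]^S\times[-3,3]^S$. The supremum of $\delta_\theta$ over this set is a definable function of $\theta$ that tends to $0$, hence is $O(\theta^\alpha)$. There are finitely many sets $D$. \qed
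\end{proof}

We now turn a certificate into a strategy.

\begin{lem}\label{lem:execute}
There are $C_1,\beta>0$ with the following property. Let $(a,g)\in[0,1]^S\times[-3,3]^S$ be a $D$-certificate, let $n\ge1$, and let the play start in any state $s_0$. Let $T$ be the minimum of $n$ and the first time at which $s_t\in D$. Put
\[Y=a(s_T)\ \text{ if }\ \sum_{t<T}g(s_t)\le2\kappa n,\qquad Y=1\ \text{ otherwise}.\]
Then player~1 has a strategy that assures $\Ex Y\le a(s_0)+C_1n^{-\beta}$.
\end{lem}
\begin{proof}
We may assume that $n$ is large, since small $n$ are covered by increasing $C_1$. Put $\ell=\lceil n/\ln^2n\rceil$, $\lambda=\kappa/16$, and
\[Z_t=\sum_{i<t}(g(s_i)-\kappa),\qquad P_t=\frac1n\exp(\lambda Z_t/\ell).\]
Player~1 plays in phases of $\ell$ rounds, the last of which is cut short at time $T$. If $P_t\ge1$ at the start $t$ of a phase, he gives up and plays arbitrarily. Otherwise he sets $\theta=\lambda P_t/\ell\le1/\ell$, picks $(b,g')\in\Sigma_D(\theta)$ within $C_0\ell^{-\alpha}$ of $(a,g)$ by Lemma~\ref{lem:scales}, and plays according to $b$ until the end $t'$ of the phase.

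During the phase, $b(s_j)+\theta\sum_{t\le i<j}g'(s_i)$ is a supermartingale. Since $\theta\ell\le1$, conditionally on the history up to $t$ we get
\begin{equation}\label{eq:phase}
\Ex\Big[a(s_{t'})+\theta\sum_{t\le i<t'}g(s_i)\Big]\le a(s_t)+3C_0\ell^{-\alpha}.
\end{equation}
Let $\xi=\lambda(Z_{t'}-Z_t)/\ell$. Then $|\xi|\le4\lambda(t'-t)/\ell\le1$, and so $\xi^2\le\lambda\kappa(t'-t)/\ell$. From $e^\xi\le1+\xi+\xi^2$ we obtain
\[P_{t'}\le P_t+\theta\sum_{t\le i<t'}g(s_i).\]
By~\eqref{eq:phase}, one phase increases the expectation of $a(s_t)+P_t$ by at most $3C_0\ell^{-\alpha}$. Let $T^*$ be the time at which player~1 gives up, or $T$ if he does not. Then
\[\Ex[a(s_{T^*})+P_{T^*}]\le a(s_0)+1/n+3C_0(1+\ln^2n)\,\ell^{-\alpha}.\]
It remains to check that $Y\le a(s_{T^*})+P_{T^*}$. This is clear if $P_{T^*}\ge1$. Otherwise $T^*=T$ and $Z_T<(\ell/\lambda)\ln n\le\kappa n$. Then $\sum_{t<T}g(s_t)\le2\kappa n$ and $Y=a(s_T)$. \qed
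\end{proof}

\subsection{Certificates from finite-horizon games}
Fix $f\in[0,1]^{\Gamma\times S}$. For $z\in\R^k$ let $[z]$ be a nearest point of $\Gamma$, with ties broken in a fixed way. For $N\ge1$ define $V_N:\R^{1+k}\times S\to[0,1]$ by backward induction:
\begin{equation}\label{eq:dp}
V_N(y,u)=\begin{cases}f([\bar y],u)&\text{if }y^0\ge1+6\kappa,\\[2pt]
\Psi_u\big(V_N(y+\hat w(u)/N,\cdot)\big)&\text{otherwise.}\end{cases}
\end{equation}
Thus $V_N(0,u)$ is the value of a game of about $(1+6\kappa)N$ rounds. These functions are used only in the analysis.

By the compactness theorem for $\Gamma$-convergence~\cite[Theorem~8.5]{DM}, every infinite set of integers $N$ contains a subsequence for which there is a function $V:\R^{1+k}\times S\to[0,1]$, lower semicontinuous in $y$, such that for all $y$ and $u$:
\begin{itemize}
\item[(L1)] $\liminf V_N(y_N,u)\ge V(y,u)$ for every sequence $y_N\to y$;
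\item[(L2)] $V_N(y_N,u)\to V(y,u)$ for some sequence $y_N\to y$.
\end{itemize}
We call such a $V$ a \emph{limit function}, and $N$ then ranges over its subsequence. Applying~\eqref{eq:dp} along a sequence given by (L2), and then (L1), yields
\begin{equation}\label{eq:super}
V(y,u)\ge\Psi_u(V(y,\cdot))\qquad\text{whenever }y^0<1+6\kappa .
\end{equation}
The next lemma is the key step. It shows that minimizing a limit function over a ball produces a certificate.

\begin{lem}\label{lem:extract}
Let $V$ be a limit function, let $B'=B(x',\rho)$ with $\rho>0$ be contained in $\{y^0<1+6\kappa\}$, and put $a(u)=\min_{y\in B'}V(y,u)$. Let $D\subseteq S$ and let $d$ be a unit vector. Suppose that for every $u\notin D$, every minimizer $y$ of $V(\cdot,u)$ on $B'$ satisfies
\[y\ne x'\qquad\text{and}\qquad\Big|\frac{y-x'}{|y-x'|}-d\Big|<\frac\kappa2 .\]
Then $(a,g_d)$ is a $D$-certificate, where $g_d(u)=-d\cdot\hat w(u)-\kappa$.
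\end{lem}
\begin{proof}
\emph{Step 1: we replace the ball by a smooth penalty.} For $m\ge2$ let
\[\varphi_m(y)=\frac1m\Big(\frac{|y-x'|}{\rho}\Big)^{2m}+q_m\cdot(y-x'),\qquad a_m(u)=\min_{y\in\R^{1+k}}\big(V(y,u)+\varphi_m(y)\big).\]
As a function of the vector $q_m$, this minimum is finite and concave, and $y-x'$ is a supergradient for every minimizer $y$. A finite concave function is differentiable almost everywhere. So there are arbitrarily small $q_m$ for which the minimizer $y_{m,u}$ is unique for every $u$. We choose such a $q_m$ so small that $|q_m|\le1/m$ and that, wherever $|y-x'|\ge1/m$, the gradient $\nabla\varphi_m(y)$ is nonzero and its direction is within $1/m$ of the direction of $y-x'$. (The direction of a vector $v$ is $v/|v|$.)

We have $\varphi_m\to0$ uniformly on $B'$, so $\limsup a_m(u)\le a(u)$. Also $\varphi_m\to\infty$ uniformly outside any larger concentric ball. Hence $y_{m,u}$ is bounded, its limit points lie in $B'$, and $\liminf\varphi_m(y_{m,u})\ge0$. By lower semicontinuity, $a_m(u)\to a(u)$ and every limit point of $y_{m,u}$ minimizes $V(\cdot,u)$ on $B'$.

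Therefore, for all large $m$ and all $u\notin D$, we have $y_{m,u}^0<1+6\kappa$, and $\nabla\varphi_m(y_{m,u})$ is nonzero with direction at distance less than $\kappa/2$ from $d$. Since $|\hat w(u)|\le2$, this gives
\begin{equation}\label{eq:dir}
-\nabla\varphi_m(y_{m,u})\cdot\hat w(u)>|\nabla\varphi_m(y_{m,u})|\,g_d(u)\qquad(u\notin D).
\end{equation}
The set of $D$-certificates is closed, so it suffices to show that $(a_m,g_d)$ is one for each such $m$. We fix $m$ and write $\varphi$ and $y_u$ for $\varphi_m$ and $y_{m,u}$.

\emph{Step 2: one class of states at a time.} Partition $S$ into classes, where $u$ and $u'$ are in the same class if $y_u=y_{u'}$. As the minimizers are unique, there is $\gamma>0$ such that
\begin{equation}\label{eq:gap}
V(y_u,u')+\varphi(y_u)>a_m(u')+\gamma\qquad\text{whenever }y_u\ne y_{u'} .
\end{equation}
For a class $K$, let $a^K$ equal $a_m$ on $K$ and $a_m+\gamma$ outside $K$, and let $D_K=D\cup(S\setminus K)$. We claim that $(a^K,g_d)$ is a $D_K$-certificate. This is trivial if $K\subseteq D$, so assume otherwise, and let $y$ be the common minimizer of the states in $K$.

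Let $b_N(u)=\inf_{y'}(V_N(y',u)+\varphi(y'))$, and let $y_u^N$ attain this infimum up to $N^{-2}$. By (L2), $\limsup b_N(u)\le a_m(u)$. The points $y_u^N$ are bounded because $\varphi$ is coercive. By (L1) and uniqueness of the minimizer, $y_u^N\to y_u$ and $b_N(u)\to a_m(u)$. Let $b_N^K$ equal $b_N$ on $K$ and $a_m+\gamma$ outside $K$, so that $b_N^K\to a^K$.

Let $u\in K\setminus D$ and put $y^+=y_u^N+\hat w(u)/N$, which tends to $y$. For large $N$ we have $V_N(y^+,\cdot)+\varphi(y^+)\ge b_N^K$. On $K$ this holds by the definition of $b_N$, and outside $K$ it follows from (L1) and~\eqref{eq:gap}. Hence, by~\eqref{eq:dp},
\begin{align*}
b_N(u)+N^{-2}&\ge\Psi_u\big(V_N(y^+,\cdot)+\varphi(y^+)\big)+\varphi(y_u^N)-\varphi(y^+)\\
&\ge\Psi_u(b_N^K)-\frac{\nabla\varphi(y)\cdot\hat w(u)+o(1)}{N}.
\end{align*}
Put $\theta_N=|\nabla\varphi(y)|/N>0$. Since~\eqref{eq:dir} is strict, $(b_N^K,g_d)\in\Sigma_{D_K}(\theta_N)$ for large $N$. This proves the claim.

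\emph{Step 3: we merge the classes.} Step~2 uses different scales $\theta_N$ for different classes. By Lemma~\ref{lem:scales}, however, for \emph{every} small $\theta$ and every class $K$ there is $(b^K_\theta,g^K_\theta)\in\Sigma_{D_K}(\theta)$ that tends to $(a^K,g_d)$ as $\theta\to0$. Let $(b_\theta,g_\theta)$ agree with $(b^K_\theta,g^K_\theta)$ on each class $K$. Then $(b_\theta,g_\theta)\to(a_m,g_d)$. As $\gamma>0$, for small $\theta$ we have $b_\theta\le b_\theta^K$ on all of $S$, for every $K$. Thus for $u\in K\setminus D$,
\[\Psi_u(b_\theta)+\theta g_\theta(u)\le\Psi_u(b^K_\theta)+\theta g^K_\theta(u)\le b^K_\theta(u)=b_\theta(u).\]
So $(b_\theta,g_\theta)\in\Sigma_D(\theta)$, and $(a_m,g_d)$ is a $D$-certificate. \qed
\end{proof}

\subsection{A definable solution for block games}
We split a block into $H$ \emph{segments} of $n$ rounds, followed by a final segment of at most $n$ rounds. The \emph{position} after $j\le H$ segments is $\frac1{Hn}\sum_{t<jn}\hat w(s_t)$. It lies in $X_j=jh\cdot Z$, where $Z=\{1\}\times\Ball$. A segment changes the position from $x$ to $x+hz$, where $z\in Z$ is the average of $\hat w$ over the segment.

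We define functions $U_j:X_j\times S\to[0,1]$ that describe what player~1 can assure with one certificate per segment. For $x\in X_H$ let
\[f_x(u)=\min\{f(\zeta,u)\mid\zeta\in\Gamma,\ |\zeta-\bar x|\le35\kappa\}.\]
Let $U_H(x,s)$ be the infimum of $a(s)$ over all $a\in[0,1]^S$ and $D\subseteq S$ such that $(a,\mathbf 1)$ is a $D$-certificate and $f_x\le a$ on $D$. Here $\mathbf 1$ is the all-ones vector.

For $j<H$, let $U_j(x,s)$ be the infimum of $a(s)$ over all $a,c\in[0,1]^S$, $D\subseteq S$ and unit vectors $d\in\R^{1+k}$ such that:
\begin{itemize}
\item[(U1)] $(a,g_d)$ is a $D$-certificate;
\item[(U2)] $\Psi(c)\le c$, and $c\le a$ on $D$;
\item[(U3)] $U_{j+1}(x+hz,u)\le c(u)$ for all $u\in S$ and $z\in Z$;
\item[(U4)] $U_{j+1}(x+hz,u)\le a(u)$ for all $u\notin D$ and all $z\in Z$ with $d\cdot z\ge-3\kappa$.
\end{itemize}
The choice $a=c=\mathbf 1$, $D=S$ is always allowed. We put
\[\Phi_s(f)=U_0(0,s).\]
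By induction, $U_j$ is a definable function of $(f,x)$, and its formula can be written down from $G$ and $\eta$. The same is therefore true of $\Phi_s$.

\begin{lem}\label{lem:sound}
There are $C,\beta>0$ such that for all $f$, $s$ and $n\ge1$, player~1 has an $n$-block rule from $s$ that assures $\Ex f(\zeta,s_T)\le\Phi_s(f)+Cn^{-\beta}$.
\end{lem}
\begin{proof}
Suppose that after $j<H$ segments the position is $x$ and the state is $u$. Player~1 chooses $a,c,D,d$ that satisfy (U1)--(U4) with $a(u)\le U_j(x,u)+1/n$. He follows the strategy of Lemma~\ref{lem:execute} for $(a,g_d)$. If $D$ is reached, he plays according to $c$ for the rest of the segment. Let $x+hz$ and $u'$ be the position and the state at the end of the segment.

We claim that the expectation of $U_{j+1}(x+hz,u')$, given the history up to the stopping time of Lemma~\ref{lem:execute}, is at most the variable $Y$ of that lemma. If the sum of $g_d$ exceeds $2\kappa n$, then $Y=1$ and there is nothing to prove. Otherwise there are two cases. If $D$ was reached, then $c(s_t)$ is a supermartingale from then on, and the claim follows from (U2) and (U3). If $D$ was not reached, then $n(-d\cdot z-\kappa)\le2\kappa n$, and the claim follows from (U4). Hence
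\[\Ex\,U_{j+1}(x+hz,u')\le U_j(x,u)+1/n+C_1n^{-\beta}.\]

After $H$ segments, in position $x$ and state $u$, he chooses $a$ and $D$ as in the definition of $U_H$ with $a(u)\le U_H(x,u)+1/n$. He follows Lemma~\ref{lem:execute} for $(a,\mathbf 1)$ and ends the block at the stopping time of that lemma. The label $\zeta$ is a point that attains the minimum in $f_x(s_T)$. If the final segment lasts at most $2\kappa n<n$ rounds, then $s_T\in D$ and $f(\zeta,s_T)\le a(s_T)$. So $f(\zeta,s_T)\le Y$ in every case.

The total error is at most $(H+1)(1/n+C_1n^{-\beta})$, and we may assume $\beta\le1$. The average of the block is within $2h\le\kappa$ of $\bar x$, hence within $36\kappa=\eta$ of $\zeta$. \qed
\end{proof}

The next lemma shows that nothing is lost by using only strategies of this form.

\begin{lem}\label{lem:complete}
$\Phi_s(f)\le\liminf_{N\to\infty}V_N(0,s)$ for every state $s$.
\end{lem}
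\begin{proof}
Take a subsequence that realizes the lower limit, and a limit function $V$ along a further subsequence. By (L1), $V(0,s)$ is at most the lower limit. Let $r_j=\kappa+4\kappa jh\in[\kappa,5\kappa]$. It suffices to prove, by downward induction on $j$, that
\begin{equation}\label{eq:ind}
U_j(x,u)\le V(y,u)\qquad\text{for all }x\in X_j,\ y\in B(x,r_j),\ u\in S .
\end{equation}
All these balls lie in $\{y^0<1+6\kappa\}$.

\emph{The case $j=H$.} For $\theta>0$, the monotone map $b\mapsto\min(f_x,\Psi(b)+\theta)$ has a fixed point $b_\theta\in[0,1]^S$. Let $b_\theta\to a$ along a sequence $\theta\to0$. Then $a=\min(f_x,\Psi(a))$. Put $D=\{u\mid a(u)=f_x(u)\}$. For $u\notin D$ and small $\theta$ in the sequence, $b_\theta(u)=\Psi_u(b_\theta)+\theta$. So $(a,\mathbf 1)$ is a $D$-certificate and $U_H(x,\cdot)\le a$. Also $a\le\Psi^m(a)\le\Psi^m(f_x)$ for every $m$.

Let $y\in B(x,5\kappa)$ and let $y_N\to y$ be given by (L2) for the state $u$. From $y_N$, the recursion~\eqref{eq:dp} ends after a fixed number $m\le(11\kappa+o(1))N$ of steps. For large $N$, every end point $y'$ satisfies $|\bar y'-\bar x|\le17\kappa$. Since $\bar x\in\Ball$, we get $|[\bar y']-\bar y'|\le18\kappa$, and so $|[\bar y']-\bar x|\le35\kappa$. Hence the terminal payoff is at least $f_x$, and $V_N(y_N,u)\ge\Psi^m(f_x)(u)\ge a(u)$. This gives~\eqref{eq:ind}.

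\emph{The case $j<H$.} Write $r=r_j$, and note that $\sqrt{h/r}\le\kappa/20$. Fix $x\in X_j$ and a state $u_0$. Let $y_0$ minimize $V(\cdot,u_0)$ on $B(x,r)$, and choose a unit vector $d$ such that $y_0$ lies on the segment from $x$ to $x+rd$. Put $x'=x+\frac r2d$ and $B'=B(x',r/2)$, so that $y_0\in B'\subseteq B(x,r)$. Define
\[a(u)=\min_{B'}V(\cdot,u),\qquad c(u)=\min_{B(x,r-2h)}V(\cdot,u),\qquad D=\{u\mid c(u)\le a(u)\}.\]
Since $a(u_0)=V(y_0,u_0)$, it remains to verify (U1)--(U4).

Condition (U2) follows from~\eqref{eq:super} and the monotonicity of $\Psi$. Condition (U3) follows from the induction hypothesis, because $B(x,r-2h)\subseteq B(x+hz,r_{j+1})$ for $z\in Z$.

Let $u\notin D$ and let $y$ minimize $V(\cdot,u)$ on $B'$. Since $a(u)<c(u)$, we have $|y-x|>r-2h$. Membership in $B'$ means that $|y-x|^2\le r\,d\cdot(y-x)$. Therefore
\begin{equation}\label{eq:cap}
|y-x-rd|^2\le r^2-|y-x|^2\le4hr .
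\end{equation}
So $y-x'$ is within $2\sqrt{hr}<r/2$ of $\frac r2d$. It is nonzero, and its direction is within $8\sqrt{h/r}<\kappa/2$ of $d$. Lemma~\ref{lem:extract} now gives (U1).

Finally, let $z\in Z$ satisfy $d\cdot z\ge-3\kappa$. By~\eqref{eq:cap}, $z\cdot(y-x)\ge-3\kappa r-4\sqrt{hr}$. Hence
\[|y-x-hz|^2\le r^2+6\kappa hr+8h\sqrt{hr}+4h^2\le r^2+8\kappa hr\le r_{j+1}^2 .\]
By the induction hypothesis $U_{j+1}(x+hz,u)\le V(y,u)=a(u)$, which is (U4). \qed
\end{proof}

We arrive at the main result of this section.

\begin{thm}\label{thm:block}
From $G$ and $\eta$ one can compute first-order definitions of functions $\Phi_s:[0,1]^{\Gamma\times S}\to[0,1]$, $s\in S$, with the following property. There are $C,\beta>0$ such that for all $f$, $s$ and $n\ge1$:
\begin{itemize}
\item player~1 has an $n$-block rule from $s$ that assures $\Ex f(\zeta,s_T)\le\Phi_s(f)+Cn^{-\beta}$;
\item player~2 has an $n$-block rule from $s$ that assures $\Ex f(\zeta,s_T)\ge\Phi_s(f)-Cn^{-\beta}$.
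\end{itemize}
\end{thm}
\begin{proof}
The first item is Lemma~\ref{lem:sound}. Let $\Phi'_s$ be the function constructed for the game in which the players are exchanged. By the minimax theorem, the functions~\eqref{eq:dp} for that game and the payoff $1-f$ are $1-V_N$. Applying Lemma~\ref{lem:complete} to both games gives
\[\Phi'_s(1-f)\le1-\limsup_N V_N(0,s)\le1-\Phi_s(f).\]
Lemma~\ref{lem:sound} for the exchanged game and $1-f$ gives the second item. \qed
\end{proof}

\begin{cor}\label{cor:limit}
For every game and every continuous $\psi:\Ball\to\R$, the value of the $N$-round game with payoff $\Ex\,\psi(\Avg(s_0\dots s_N))$ converges as $N\to\infty$.
\end{cor}
\begin{proof}
We may assume that $\psi$ takes values in $[0,1]$. Let $\omega$ be its modulus of continuity. Apply Theorem~\ref{thm:block} with $f(\zeta,u)=\psi(\zeta)$ and $n=\lfloor N/(H+1)\rfloor$. The block ends by time $N$, and for large $N$ its label is within $2\eta$ of $\Avg(s_0\dots s_N)$. So all limit points of the values are within $\omega(2\eta)$ of $\Phi_{s_0}(f)$. As $\eta$ is arbitrary, there is only one limit point. \qed
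\end{proof}

\section{Generic Solution for Games with Limit-Set Objectives}\label{sect:generic}
Fix an objective with Properties~1--3, and $\eta$ as before. We first track the running average with finitely many states. We then reduce $G$ to an auxiliary game and show how to solve it.

Let $\Lambda=(\eta^2/k)\Z^k\cap\Ball$. For $x\in\Lambda$ and $\zeta\in\Ball$, let $\Next(x,\zeta)\in\Lambda$ be obtained from $(1-\eta)x+\eta\zeta$ by rounding each coordinate towards zero. The rounding error is at most $\eta^2$.

\begin{lem}\label{lem:track}
Let a play $\pi$ be cut into blocks at times $0=T_0<T_1<\cdots$, and let $\zeta_t\in\Ball$ be within $\eta$ of $z_t=\Avg(s_{T_t}\dots s_{T_{t+1}})$. Suppose that for all large $t$,
\[T_{t+1}-T_t=(1+\xi_t)\frac{\eta T_t}{1-\eta}\qquad\text{with }|\xi_t|\le\eta .\]
Let $x_0=0$ and $x_{t+1}=\Next(x_t,\zeta_t)$, and let $\Lambda_\infty$ be the set of points that occur infinitely often in this sequence. Then $d_H(\Lim(\pi),\Lambda_\infty)\le7\eta$.
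\end{lem}
\begin{proof}
Let $A_t=\Avg(s_0\dots s_{T_t})$ and $\delta_t=(T_{t+1}-T_t)/T_{t+1}$. For large $t$ we have $\delta_t=(1+\xi_t)\eta/(1+\xi_t\eta)$, so $|\delta_t-\eta|\le\eta^2$. Since
\[A_{t+1}=(1-\eta)A_t+\eta z_t+(\delta_t-\eta)(z_t-A_t),\]
we get $|A_{t+1}-x_{t+1}|\le(1-\eta)|A_t-x_t|+4\eta^2$. Hence $\limsup|A_t-x_t|\le4\eta$. For large $t$, the running average during block $t$ stays within $2\delta_t\le3\eta$ of $A_t$, and the lemma follows. \qed
\end{proof}

To keep track of $\Inf(\pi)$, we record the states visited during a block. Formally, we apply Theorem~\ref{thm:block} to the game with states $(u,R)\in S\times2^S$ and weights $w(u)$, in which a move of $G$ from $u$ to $u'$ leads from $(u,R)$ to $(u',R\cup\{u\})$. A block that begins in $s$ is started from $(s,\emptyset)$, and from now on $\Phi_s$ stands for $\Phi_{(s,\emptyset)}$. The \emph{outcome} of a block is an element of $O=\Gamma\times S\times2^S$: its label, its last state and its set of visited states.

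\Heading{The promise game.}
This is a deterministic turn-based game between Prover and Refuter. A position is a triple $(s,x,v)\in S\times\Lambda\times[0,1]$, and $v$ is called the \emph{promise}. In each round:
\begin{enumerate}
\item Prover chooses $f\in[0,1]^O$ with $\Phi_s(f)\le v$. We call such an $f$ \emph{legal}.
\item Refuter chooses $o=(\zeta,s',R)\in O$. The next position is $(s',\Next(x,\zeta),f(o))$.
\end{enumerate}
The second item of Theorem~\ref{thm:block} gives $\Phi_s(0)=0$, so a legal move always exists. For a play with positions $(s^t,x_t,v_t)$, let $\Lambda_\infty$ be as above and let $R_\infty$ be the union of the sets $R$ that are chosen infinitely often. Write $\lceil v\rceil_\eta$ for $v$ rounded up to a multiple of $\eta$. Prover wins if
\[F(\Lambda_\infty,R_\infty)\le\limsup_t\,\lceil v_t\rceil_\eta .\]

\begin{lem}\label{lem:decide}
The promise game is determined, and its winner from a position with a rational promise can be computed.
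\end{lem}
\begin{proof}
The winner of a play depends only on which of the finitely many triples $(x,R,\lceil v\rceil_\eta)$ occur infinitely often. By Property~3 this Muller condition can be computed. Take the product with a deterministic parity automaton for it, obtained from latest appearance records~\cite{GH}. The result is a parity game with positions $Q\times[0,1]$, where $Q$ is finite and the priority depends only on the first component. Let $Q_i$ be the set of elements of priority $i$.

For a set $Y$ of positions, let $\Pre(Y)$ be the set of positions at which Prover has a legal move after which every choice of Refuter leads to $Y$. Parity games with finitely many priorities are determined on arenas of any cardinality. The winning region is obtained from the map
\[(Y_0,\dots,Y_m)\mapsto\bigcup_i\big((Q_i\times[0,1])\cap\Pre(Y_i)\big)\]
by taking nested least and greatest fixed points, one for each priority~\cite{EJ,Wal}.

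Call $Y$ \emph{upward} if $(q,v)\in Y$ and $v\le v'\le1$ imply $(q,v')\in Y$. Each fiber of an upward set has the form $[r,1]$ or $(r,1]$, so the set is coded by $|Q|$ reals and $|Q|$ bits. Raising the promise keeps a move legal and does not change the next position. Hence $\Pre(Y)$ is upward for every $Y$, and so are all values of the map above. On upward arguments the map is definable in terms of codes, because $\Phi_s$ is definable.

Consider any monotone map whose values are upward and which is definable on upward arguments. All its fixed points in one variable are upward. So its least (greatest) fixed point is the least (greatest) upward fixed point, and this is a first-order condition on codes. As a function of the other variables, the fixed point is again a map of the same kind. By induction we obtain a formula for the winning region, and Tarski's theorem decides membership. \qed
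\end{proof}

\begin{lem}\label{lem:transfer}
Let $s$ be the initial state of $G$ and let $v\in[0,1]$.
\begin{itemize}
\item If Prover wins from $(s,0,v)$, then player~1 can assure $\Ex[\Obj]\le v+(7L+2)\eta$.
\item If Refuter wins from $(s,0,v)$, then player~2 can assure $\Ex[\Obj]\ge v-(7L+3)\eta$.
\end{itemize}
\end{lem}
\begin{proof}
In both cases the player concerned plays a sequence of block rules. If block $t$ begins at time $T_t$, he uses an $n_t$-block rule with
\[n_t=n_*+\Big\lceil\frac{\eta T_t}{(1-\eta)H}\Big\rceil ,\]
where $n_*$ is a large constant. Since $1/H<\eta$, every play satisfies the assumptions of Lemma~\ref{lem:track}. We have $T_1\ge Hn_*$ and $T_{t+1}\ge T_t/(1-\eta)$, so $n_t\ge\eta n_*(1-\eta)^{-t}$. Thus the error of Theorem~\ref{thm:block} in block $t$ is at most $e_t=C(\eta n_*)^{-\beta}(1-\eta)^{\beta t}$. We choose $n_*$ such that $\sum_te_t\le\eta$.

The outcomes of the blocks determine $\Lambda_\infty$ and $R_\infty=\Inf(\pi)$. By Lemma~\ref{lem:track} and Property~2, on every play
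\begin{equation}\label{eq:close}
|\Obj(\pi)-F(\Lambda_\infty,R_\infty)|\le7L\eta .
\end{equation}

\emph{Prover wins.} Player~1 simulates a play of the promise game that follows a winning strategy of Prover. When this strategy chooses $f$, he plays the block rule for $f$ and uses the outcome as Refuter's answer. Given the past, the expectation of $v_{t+1}$ is at most $v_t+e_t$. So $v_t+\sum_{i\ge t}e_i$ is a bounded supermartingale, and $v_t$ converges almost surely to a limit $v_\infty$ with $\Ex v_\infty\le v+\eta$. Prover wins every simulated play, so almost surely $F(\Lambda_\infty,R_\infty)\le v_\infty+\eta$. Now apply~\eqref{eq:close}.

\emph{Refuter wins.} Player~2 simulates a play that follows a winning strategy of Refuter. No such play reaches the promise $1$, since Prover would then win by choosing $f=\mathbf 1$ forever.

Suppose that the simulated play has reached $(s^t,x_t,v_t)$. For $o\in O$, let $A(o)$ be the set of numbers $f(o)$, where $f$ ranges over the legal moves to which Refuter's strategy now answers $o$. With $\sup\emptyset=0$, put
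\[f^*(o)=\min(1,\ \sup A(o)+e_t).\]
If $f^*$ were legal, then Refuter's answer $o$ would satisfy $f^*(o)\in A(o)$. This forces $f^*(o)=1$, which we have excluded. Hence $\Phi_{s^t}(f^*)>v_t$.

Player~2 plays his block rule for $f^*$. Let $o$ be the outcome. If $A(o)\ne\emptyset$, he extends the simulated play by a legal move $f$ that Refuter answers with $o$ and that satisfies $f(o)\ge f^*(o)-2e_t$. If $A(o)=\emptyset$, he abandons the simulation and plays arbitrary block rules, and we set $v_i=0$ for all $i>t$. In both cases $v_{t+1}\ge f^*(o)-2e_t$.

It follows that $\Ex v_{t+1}\ge\Ex v_t-3e_t$, and by Fatou's lemma $\Ex[\limsup v_t]\ge v-3\eta$. On every play $F(\Lambda_\infty,R_\infty)\ge\limsup v_t$, because either Refuter wins the simulated play or the right-hand side is $0$. Again~\eqref{eq:close} completes the proof. \qed
\end{proof}

\begin{thm}\label{thm:generic}
For finite concurrent stochastic games and objectives with Properties~1--3, the quantitative analysis problem with arbitrary strategies is computable.
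\end{thm}
\begin{proof}
Choose $\eta$ with $(7L+4)\eta\le\epsilon$. Prover wins from $(s,0,1)$. By Lemma~\ref{lem:decide} we can find the least multiple $v\in[0,1]$ of $\eta$ such that Prover wins from $(s,0,v)$. Either $v=0$ or Refuter wins from $(s,0,v-\eta)$. By Lemma~\ref{lem:transfer}, the upper value is at most $v+\epsilon$ and the lower value is at least $v-\epsilon$. \qed
\end{proof}

\section{Games with Mean-Payoff Expressions and Arbitrary Strategies}\label{sect:mp}
Subsection~\ref{sub:mp} applies Theorem~\ref{thm:generic} to mean-payoff expressions. Subsection~\ref{sub:graphs} gives a faster algorithm, together with strategies, for game graphs.

\subsection{Quantitative analysis}\label{sub:mp}
The atoms $\LimInfAvg_i$ and $\LimSupAvg_i$ are the lower and upper limits of the running average in dimension $i$. A \emph{mean-payoff expression} is built from atoms by $\max$, $\min$, sum and multiplication by $-1$. An \emph{extended} expression may also use as an atom the indicator of an $\omega$-regular set of plays.

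\begin{thm}\label{thm:main}
There is an algorithm that, given a finite concurrent stochastic game, an extended mean-payoff expression $E$ and a rational $\epsilon>0$, computes the value of the game under arbitrary strategies up to $\epsilon$.
\end{thm}
\begin{proof}
After taking the product with deterministic Muller automata, the $\omega$-regular atoms depend only on $\Inf(\pi)$. Let $W\ge1$ be a rational bound on the norms of the weights, and divide the weights by $W$. The original atoms $\LimInfAvg_i$ and $\LimSupAvg_i$ are $W$ times the minimum and the maximum of coordinate $i$ over $\Lim(\pi)$. If $E$ has $m$ occurrences of atoms, then by induction $|E|\le mW$ and $E$ is $mW$-Lipschitz in $\Lim(\pi)$. So $(E+mW)/(2mW)$ has Properties~1--3. \qed
\end{proof}

The undecidable boolean analysis also becomes solvable once any slack in the threshold is allowed. Let $P(\nu)=\inf_\sigma\sup_\tau\Pr_{\sigma,\tau}[E>\nu]$. Theorem~\ref{thm:generic}, applied to $\min(1,\max(0,(E-\nu)/\epsilon))$, computes a number between $P(\nu+\epsilon)-\epsilon$ and $P(\nu)+\epsilon$.

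\subsection{Synthesis of a controller for games on graphs}\label{sub:graphs}
In a game graph there are no errors in probability, and long blocks can be compared directly with blocks of one fixed length. Strategies in this subsection are pure. For a path $\pi=s_0\dots s_T$ of length $T$ put $\hat w(\pi)=\sum_{t<T}\hat w(s_t)$. The constant $\kappa$ is chosen afresh here.

\begin{lem}\label{lem:speeds}
Let $0<\kappa\le1/4$ and let $N\ge M\ge25000|S|/\kappa^3$ be integers. Let $\sigma$ be a strategy of either player from a vertex $s$. Then the same player can force the play from $s$ to have a prefix $\pi$ for which there is a $\sigma$-consistent path $\pi'$ from $s$, of length $M$ and with the same last vertex as $\pi$, such that
\[|\hat w(\pi)/N-\hat w(\pi')/M|\le2\kappa .\]
\end{lem}
\begin{proof}
Such a prefix has length at most $2N$, so this is a game of finite duration and it is determined. It therefore suffices to find $\pi$ and $\pi'$, with $\pi$ consistent with an arbitrary given strategy $\tau$ of the opponent.

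For a vertex $u$, let $X_u$ be the set of points $\hat w(\pi)/N$ for $\tau$-consistent paths $\pi$ from $s$ to $u$. Let $Y_u$ be the set of points $\hat w(\pi')/M$ for $\sigma$-consistent paths $\pi'$ from $s$ to $u$ of length at most $M$. Two such paths that end in the same vertex have a \emph{common extension}: append to both the successor chosen by the strategy of the owner of that vertex on its own path. Both paths remain consistent.

The sets $Y_u$ are finite, and $X_u$ has finitely many points in each bounded set. So we can choose $u_0$, $x\in X_{u_0}$ and $y\in Y_{u_0}$ that minimize $|x-y|^2-\kappa^2y^0$. The paths of length zero show that the minimum is at most $0$. Hence $q=x-y$ satisfies $|q|\le\kappa$. Put $\rho=\kappa^2/50$. We claim that $y^0\ge1-\rho$. The lemma follows, since at most $\rho M$ common extensions bring $\pi'$ to length $M$, and they change $x-y$ by at most $2\rho\le\kappa$.

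Suppose that $y^0<1-\rho$. Define
\[\varphi_1(\xi)=2q\cdot\xi+3|\xi|^2,\qquad\varphi_2(\chi)=-2q\cdot\chi-\kappa^2\chi^0+3|\chi|^2 .\]
By minimality and the inequality $|\xi-\chi|^2\le2|\xi|^2+2|\chi|^2$,
\begin{equation}\label{eq:quad}
|\xi|^2+|\chi|^2\le\varphi_1(\xi)+\varphi_2(\chi)\qquad\text{whenever }x+\xi\in X_u,\ y+\chi\in Y_u .
\end{equation}
Let $a(u)$ be the minimum of $\varphi_1$ on $X_u-x$, and let $b(u)$ be the minimum of $\varphi_2$ on $Y_u-y$, with $\min\emptyset=\infty$. We construct vertices $u_0,\dots,u_{|S|}$ such that $a(u_i)+b(u_i)\le10\kappa i/M$. This holds for $u_0$, and the bound is always at most $\rho^2$.

Given $u_i$, let $\xi$ and $\chi$ attain the two minima. By~\eqref{eq:quad}, $|\xi|,|\chi|\le\rho$. So $y^0+\chi^0<1$, and the corresponding $\sigma$-consistent path is shorter than $M$. Let $u_{i+1}$ be the last vertex of the common extension of the two corresponding paths. Using $1/N\le1/M\le\rho$, we get
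\begin{align*}
N\big(a(u_{i+1})-a(u_i)\big)&\le\phantom{-}2q\cdot\hat w(u_i)+24\rho,\\
M\big(b(u_{i+1})-b(u_i)\big)&\le-2q\cdot\hat w(u_i)+24\rho-\kappa^2 .
\end{align*}
Both right-hand sides are at most $5\kappa$, so $u_{i+1}$ satisfies the required bound. Adding the two inequalities shows that $Na+Mb$ strictly decreases from $u_i$ to $u_{i+1}$, because $48\rho<\kappa^2$. But some vertex occurs twice among $u_0,\dots,u_{|S|}$, a contradiction. \qed
\end{proof}

\begin{thm}\label{thm:graphs}
Consider a $k$-dimensional game graph with weights of norm at most $W$, where $W\ge1$, and a mean-payoff expression $E$ with $m$ occurrences of atoms. Let $0<\epsilon\le1$ and $\eta=1/\lceil18mW/\epsilon\rceil$. The value under arbitrary strategies can be computed up to $\epsilon$ in time
\[|S|^{O(k)}\cdot(k/\eta)^{O(k/\eta)}\]
times a polynomial in the input size. Moreover, one can construct computable $\epsilon$-optimal strategies for both players.
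\end{thm}
\begin{proof}
Divide the weights by $W$ and round each coordinate towards zero to a multiple of $\eta/k$. The rounding changes every average by at most $\eta$. Let $\kappa=\eta/4$ and $M=25000|S|/\kappa^3$.

We define a finite game. It is played on the graph in blocks of exactly $M$ rounds, and it maintains a point $x\in\Lambda$, initially $0$. After a block with average $\zeta$, the point is replaced by $\Next(x,\zeta)$. The game then passes through $k$ extra positions. The $i$-th of them has the colour $(i,r)$, where $r$ is coordinate $i$ of $x$ rounded towards zero to a multiple of $\eta$. All other positions have a neutral colour. The payoff is $E$, where $\LimInfAvg_i$ and $\LimSupAvg_i$ are replaced by $W$ times the least and the greatest $r$ such that $(i,r)$ occurs infinitely often.

A position records the vertex, the point $x$, and the length and weight of the current block. So there are $(|S|k/\eta)^{O(k)}$ positions and $O(k/\eta)$ colours, and the payoff takes $O(m/\eta)$ values. Each threshold gives a Muller game. A Muller game with $n$ positions and $c$ colours can be solved in time $(c^cn)^{O(1)}$~\cite{CJKLS}. Hence we obtain the value $v$ of the finite game within the stated time.

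Let $\sigma$ be an optimal finite-memory strategy of player~1 in the finite game. In the original game he plays in blocks and maintains a $\sigma$-consistent play of the finite game, such that corresponding blocks of the two plays end in the same vertex. For a block that begins at time $T_t$, he applies Lemma~\ref{lem:speeds} to the continuation of $\sigma$, with $N=\max(M,\lceil\eta T_t/(1-\eta)\rceil)$. He ends the block when the prefix $\pi$ appears, and appends $\pi'$ to the simulated play. His moves can be computed by backward induction.

The length of $\pi$ is within a factor $1\pm2\kappa$ of $N$, and therefore $|\Avg(\pi)-\Avg(\pi')|\le4\kappa=\eta$. So Lemma~\ref{lem:track} applies. Together with the two roundings, it shows that each atom differs from its counterpart in the finite game by at most $9W\eta$. Thus player~1 assures $E\le v+9mW\eta\le v+\epsilon/2$ on every play. In the same way player~2 assures $E\ge v-\epsilon/2$. \qed
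\end{proof}

\section{Discussion and Future Work}
We have shown that the value of mean-payoff expression games is computable under arbitrary strategies, also with chance and simultaneous moves. So the undecidability proved in~\cite{Vel15} concerns exact thresholds only. For games on graphs, synthesis to any given precision is possible for a robust class of quantitative objectives, with no restriction on the controller.

Several questions remain. The algorithm of Theorem~\ref{thm:generic} applies Tarski's theorem to very large formulas, and we do not determine the complexity of the problem. The bound in Theorem~\ref{thm:graphs} is exponential in $1/\epsilon$, and we have no matching lower bound. For concurrent stochastic games we compute the value, but we have not shown that $\epsilon$-optimal strategies can be computed. For that it would be natural to look for effective winning strategies in the promise game.

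\end{document}
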